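\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\numberwithin{equation}{subsection}

\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[On the $p$-adic period formula]
{On the $p$-adic period formula for mixed Tate motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatzistamatiou and \"Unver constructed a $p$-adic point of the Tannaka
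group of mixed Tate motives unramified at a given place, and proved that
its values on extensions of Tate objects invert the Bloch-Kato exponential
map. We give a short proof, in which one cocycle identity yields both the
point and the formula. It uses neither semistable representations nor the
theory of admissible filtered modules.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $E$ be a number field and $x$ a finite place over the prime $p$, with
local ring $\OO_x\subset E$ and completion $E_x$. The mixed Tate motives
over $E$ that are unramified at $x$ form a Tannaka category $MT(\OO_x)$
\cite[1.6]{DG}. Let $G_x$ be its Tannaka group for the fibre functor
$$
\omega=\bigoplus_{n\in\Z}\omega_n,\qquad
\omega_n(M)=\Hom(\Q(n),\gr^W_{-2n}M).
$$

In \cite{CU}, Chatzistamatiou and \"Unver define a point
$\eta^{ur}_x\in G_x(E_x)$ and evaluate it on extensions of Tate objects.
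They first set up a Tannaka category of mixed Tate filtered
$(\phi,N)$-modules. They connect it with motives through a semistability
theorem of Nekov\'a\v{r} \cite[Proposition~1.28]{N} and the theorem of
Colmez and Fontaine \cite{CF}, and show that $N$ vanishes for unramified
motives. Finally, they compute the filtered $\phi$-module of a Bloch-Kato
extension.

The purpose of this paper is to replace these steps by a single induction.
We split the weight filtration of the $p$-adic realization,
Galois-equivariantly, over the ring
$$
A=B_{cris}^{\phi=1}\times B_{dR}^+.
$$
Such a splitting has two components, and $\eta^{ur}_x$ is their ratio. An
extension splits over $A$ exactly when its class is a Bloch-Kato
exponential $\exp(a)$, and then $a$ is the difference of the two components
(Lemma~\ref{lemma-key}). The first half of this observation constructs the
point, and the second half evaluates it. The inputs from $p$-adic theory are
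the fundamental exact sequence, the crystalline logarithm of a unit, and
Tate's formula for the dimension of $H^1$. No result of \cite{CU} is used,
and filtered $\phi$-modules appear only when we check that our point is
theirs. The semistable point of \cite{CU} is not needed for the theorem, and
we do not construct it.

Several ideas come from earlier work. For a class known to be crystalline,
the description of the Bloch-Kato logarithm as a difference of two lifts is
well known; see \cite[\S1]{N}, \cite{K} and \cite[\S3]{HKM}. The closest
form to Lemma~\ref{lemma-key} is the cocycle description of Betts
\cite{Bet}. The ratio of two splittings is used in \cite{CU}, following
Deligne \cite{D}. Corwin and Dan-Cohen extend it, and its relation with the
logarithm, beyond the mixed Tate case \cite[\S7.4]{CDC}, taking the
crystalline realization as given. That unramified mixed Tate motives are
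crystalline is due to Yamashita \cite[\S4]{Y} and to
\cite[Theorem~2.2.3]{CU}. Working with the two factors of $A$ together is
the viewpoint of Berger's $B$-pairs \cite{Ber}. Our dimension count is that
of \cite[\S3]{BK}, and Perrin-Riou argues along similar lines for ordinary
representations \cite{PR}. Our simplification is to construct the splittings
first, directly from the exponential map. Crystallinity, the slope
decomposition and the position of the Hodge filtration are then read off
from them.

If $M$ is an extension of $\Q(0)$ by $\Q(n)$ with $n\geq 1$, then
$\omega(M)$ has a canonical basis $v_0\in\omega_0(M)$, $v_n\in\omega_n(M)$.
For a point $g$ of $G_x$, let $M(g)$ be the coefficient of $v_n$ in
$g\cdot v_0$. We prove the following statement, which is
\cite[Theorem~2.3.3]{CU}, for arbitrary $E$ and $x$.

\begin{thm*}[Theorem~\ref{thm-main}]
Let $n\geq 1$ and $M\in\Ext^1_{MT(\OO_x)}(\Q(0),\Q(n))$. Then the $p$-adic
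realization $M_p$ is crystalline at $x$, and
$$
M(\eta^{ur}_x)=\exp^{-1}([M_p]),
$$
where $\exp:E_x\to\Ext^1_{crys}(\Q_p(0),\Q_p(n))$ is the Bloch-Kato
exponential map.
\end{thm*}

\section{Mixed Tate representations and their splittings}

\subsection{The Bloch-Kato exponential map}

\subsubsection{}\label{section-facts}
Let $K$ be a finite extension of $\Q_p$, with maximal unramified subfield
$K_0$ and absolute Galois group $G_K$. By a representation we mean a finite
dimensional continuous $\Q_p$-representation $V$ of $G_K$, and $H^1(V)$ is
its first continuous cohomology group. Tensor products of $\Q_p$-vector
spaces are over $\Q_p$ unless indicated otherwise. Fix a generator
$\varepsilon$ of $\Z_p(1)$. We use four standard facts.

\begin{enumerate}
\item[(a)] (Period rings \cite{F}.) The ring $B_{dR}^+$ is a discrete
valuation ring with fraction field $B_{dR}$ and uniformizer
$t=\log[\varepsilon]$, on which $G_K$ acts by the cyclotomic character. The
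$G_K$-stable subring $B_{cris}\subset B_{dR}$ contains $t^{\pm1}$. Its
Frobenius $\phi$ commutes with $G_K$, and $\phi(t)=pt$. We have
$B_{dR}^{G_K}=K\subset B_{dR}^+$ and $B_{cris}^{G_K}=K_0$, on which $\phi$
is the usual Frobenius.

\item[(b)] (Logarithms \cite{F}.) Let $u\in K$ be a $1$-unit and $\tilde u$
a compatible system of $p$-power roots of $u$. Define $\kappa$ by
$\sigma\tilde u=\tilde u\,\varepsilon^{\kappa(\sigma)}$ for
$\sigma\in G_K$. Then $\ell=\log[\tilde u]\in B_{cris}$ satisfies
$$
\phi(\ell)=p\ell,\qquad \sigma\ell=\ell+\kappa(\sigma)t,\qquad
\ell-\log(u)\in tB_{dR}^+.
$$

\item[(c)] (Fundamental exact sequence \cite[Proposition~1.17]{BK}.) Put
$B_e=B_{cris}^{\phi=1}$ and $A=B_e\times B_{dR}^+$. With $\Q_p$ embedded
diagonally and $\delta(b,b')=b-b'$, the sequence
$$
0\to\Q_p\to A\xr{\delta}B_{dR}\to 0
$$
is exact.

\item[(d)] (Tate's local duality and Euler characteristic formula
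\cite[\S\S7.2--7.3]{NSW}.) For every representation $V$, with dimensions
over $\Q_p$,
$$
\dim H^1(V)=[K:\Q_p]\dim V+\dim V^{G_K}+\dim\Hom_{G_K}(V,\Q_p(1)).
$$
\end{enumerate}

\subsubsection{}
Put $D(V)=(B_{dR}\otimes V)^{G_K}$. By (a), $D(\Q_p(n))=Ke_n$ with
$e_n=t^{-n}\otimes\varepsilon^{\otimes n}$. Moreover,
\begin{equation}\label{equation-vanishing}
(A\otimes\Q_p(n))^{G_K}=0\qquad\text{for $n\geq 1$.}
\end{equation}
Indeed, let $a\in K$. If $at^{-n}\in B_{dR}^+$ then $a=0$, because $t$ is a
uniformizer. If $at^{-n}\in B_e$ then $a\in K_0$ and $\phi(a)=p^na$, so
$a=0$ because $\phi$ preserves the valuation of $K_0$.

For a representation $U$, the \emph{exponential map}
$\exp_U:D(U)\to H^1(U)$ is the connecting map of the sequence (c) tensored
with $U$ \cite[Definition~3.10]{BK}. Thus $\exp_U(a)$ is the class of
$\sigma\mapsto\sigma y-y$ for any $y\in A\otimes U$ with $\delta(y)=a$. This
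map is $\Q_p$-linear and functorial in $U$, and it is injective if
$(A\otimes U)^{G_K}=0$. We call the classes in its image
\emph{exponential}.

\begin{lemma}\label{lemma-key}
Let $U\subset V$ be representations, let $v\in V$ be $G_K$-invariant modulo
$U$, and let $c(v)\in H^1(U)$ be the class of $\sigma\mapsto\sigma v-v$. For
$a\in D(U)$, we have $\exp_U(a)=c(v)$ if and only if there is a
$G_K$-invariant element $z\in v+A\otimes U$ with $\delta(z)=-a$.
\begin{proof}
The elements $y\in A\otimes U$ with $\delta(y)=a$ form a coset of $U$, so
the cocycles $\sigma y-y$ run through all representatives of $\exp_U(a)$.
Hence $\exp_U(a)=c(v)$ if and only if $\sigma y-y=\sigma v-v$ for one such
$y$ and all $\sigma$. This says that $z=v-y$ is invariant, and
$\delta(z)=-\delta(y)$ since $\delta(v)=0$.
\end{proof}
\end{lemma}

\begin{lemma}[cf.~{\cite[3.10.1]{BK}}]\label{lemma-Kummer}
The Kummer class in $H^1(\Q_p(1))$ of a unit $u\in\OO_K^{\times}$ is
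exponential.
\begin{proof}
Replacing $u$ by a power, we may assume that it is a $1$-unit. By (b), the
element $y=(\ell/t,(\ell-\log(u))/t)\otimes\varepsilon$ lies in
$A\otimes\Q_p(1)$, and it satisfies $\delta(y)=\log(u)e_1$ and
$\sigma y-y=\kappa(\sigma)\varepsilon$.
\end{proof}
\end{lemma}

\subsection{Splittings of the weight filtration}

\begin{definition}
A \emph{mixed Tate representation} is a representation $V$ with a finite
increasing filtration by subrepresentations $W_{2i}V$, running from $0$ to
$V$, such that $\gr_{2i}V=W_{2i}V/W_{2i-2}V$ is a direct sum of copies of
$\Q_p(-i)$. A \emph{splitting} of $V$ is a $G_K$-equivariant $\Q_p$-linear
map
$$
s:\gr V=\bigoplus_{i}\gr_{2i}V\to A\otimes V
$$
such that $s(\bar v)\in v+A\otimes W_{2i-2}V$ whenever $v\in W_{2i}V$ has
image $\bar v\in\gr_{2i}V$.
\end{definition}

A splitting of $V$ induces splittings of $W_{2i}V$ and $V/W_{2i}V$. Since
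$A$ is a ring, the product of splittings of $V$ and $V'$ is a splitting of
$V\otimes V'$. In particular, splittings can be Tate twisted.

\begin{lemma}\label{lemma-unique}
Let $V,V'$ have splittings $s,s'$, and let $f:V\to V'$ be a morphism of
representations respecting $W$. Then $f\circ s=s'\circ\gr f$. In particular,
$V$ has only one splitting.
\begin{proof}
The difference maps $\gr_{2i}V$ equivariantly to $A\otimes W_{2i-2}V'$. The
source is a sum of copies of $\Q_p(-i)$, and the target is a successive
extension of modules $A\otimes\Q_p(-j)$ with $j<i$. By
\eqref{equation-vanishing}, such a map is zero.
\end{proof}
\end{lemma}

\subsubsection{}\label{section-components}
A splitting has two components,
$$
s_e:\gr V\to B_e\otimes V,\qquad s_+:\gr V\to B_{dR}^+\otimes V.
$$
Their linear extensions to $B_e\otimes\gr V$ and $B_{dR}^+\otimes\gr V$
respect $W$ and induce the identity on the graded pieces, so they are
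isomorphisms. Extending scalars to $B_{dR}$ and taking invariants, we obtain
two $K$-linear isomorphisms
\begin{equation}\label{equation-two-isomorphisms}
s_e,\ s_+:D(\gr V)\xr{\cong}D(V).
\end{equation}
It follows that $\dim_KD(V)=\dim V$. It also follows that
$D(V)\to D(V/W_{2i}V)$ is surjective, since $s_e$ identifies this map with
the projection of $D(\gr V)$ onto a direct summand.

\begin{proposition}\label{proposition-lifting}
Let $U=W_{-2}U$ be a mixed Tate representation with a splitting. A class
$c\in H^1(U)$ is exponential if its image in $H^1(\gr_{-2}U)$ is.
\begin{proof}
Put $U'=W_{-4}U$. We have a commutative diagram with exact bottom row:
$$
\begin{CD}
D(U') @>>> D(U) @>>> D(\gr_{-2}U)\\
@VV{\exp}V @VV{\exp}V @VV{\exp}V\\
H^1(U') @>>> H^1(U) @>>> H^1(\gr_{-2}U).
\end{CD}
$$
The upper right arrow is surjective by \S\ref{section-components}. After
subtracting an exponential class, we may therefore assume that $c$ comes
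from $H^1(U')$.

It remains to see that $\exp_{U'}$ is surjective. The composition factors of
$U'$ are of the form $\Q_p(n)$ with $n\geq 2$. Hence $\exp_{U'}$ is
injective by \eqref{equation-vanishing}, and its target has
$\Q_p$-dimension $[K:\Q_p]\dim U'$ by (d). Its source has the same dimension
by \S\ref{section-components}.
\end{proof}
\end{proposition}

\subsection{The logarithmic point}

\begin{definition}
For a mixed Tate representation $V$ with a splitting, we use
\eqref{equation-two-isomorphisms} to define
$$
\eta(V)=s_e^{-1}\circ s_+:D(\gr V)\to D(\gr V).
$$
\end{definition}

By Lemma~\ref{lemma-unique}, $\eta$ is functorial and
$\eta(V\otimes V')=\eta(V)\otimes\eta(V')$.

\subsubsection{}\label{section-CU-definition}
For comparison, here is \cite[Definition~1.2.2]{CU} in the case of a
crystalline mixed Tate representation $V$. Decompose
$D_{cris}(V)=(B_{cris}\otimes V)^{G_K}$ by the slopes of $\phi$, and let
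$\Delta_i\subset D(V)$ be the $K$-span of the part of slope $i$. Let
$F^i=(t^iB_{dR}^+\otimes V)^{G_K}$ be the Hodge filtration. One identifies
$D(\gr V)$ with $D(V)$ by lifting $D(\gr_{2i}V)$ to $\Delta_i$. The
automorphism of loc.~cit.\ sends $d\in\Delta_i$ to the unique element of
$F^i$ which is congruent to $d$ modulo $\bigoplus_{j<i}\Delta_j$.

\begin{proposition}\label{proposition-comparison}
If $V$ has a splitting, then $V$ is crystalline and $\eta(V)$ is the
automorphism described in \S\ref{section-CU-definition}.
\begin{proof}
Since $s_e$ is defined over $B_e$, it gives an isomorphism
$B_{cris}\otimes\gr V\to B_{cris}\otimes V$ commuting with $G_K$ and $\phi$.
Thus $D_{cris}(V)\cong D_{cris}(\gr V)$ as $\phi$-modules. So $V$ is
crystalline, $\Delta_i=s_eD(\gr_{2i}V)$, and the identification in
\S\ref{section-CU-definition} is $s_e$.

Since $s_+$ is an isomorphism over $B_{dR}^+$, we have
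$F^i=\bigoplus_{j\geq i}s_+D(\gr_{2j}V)$. This is a complement of
$D(W_{2i-2}V)=\bigoplus_{j<i}\Delta_j$. For $w\in D(\gr_{2i}V)$, the element
$s_+(w)$ lies in $F^i$ and is congruent to $s_e(w)$ modulo $D(W_{2i-2}V)$.
Hence the automorphism of \S\ref{section-CU-definition} sends $s_e(w)$ to
$s_+(w)=s_e(\eta(V)w)$.
\end{proof}
\end{proposition}

\section{Mixed Tate motives and the period formula}

\subsection{Mixed Tate motives}

\subsubsection{}\label{section-motives}
From now on $K=E_x$. Choose an embedding $\bar E\to\bar K$ over $E$, and let
$M_p$ be the restriction to $G_K$ of the $p$-adic realization of a motive
$M$. We need the following properties of $MT(\OO_x)$; see \cite{DG}, in
particular 1.1, 1.6 and Proposition~1.9.
\begin{enumerate}
\item It is a $\Q$-linear Tannaka category containing the objects $\Q(n)$.
Its objects have a finite functorial weight filtration, compatible with
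tensor products, with $\gr^W_{-2n}M=\omega_n(M)\otimes_{\Q}\Q(n)$.
\item The functor $M\mapsto M_p$ is an exact $\otimes$-functor sending
$\Q(1)$ to $\Q_p(1)$.
\item We have
$\Ext^1_{MT(\OO_x)}(\Q(0),\Q(1))=\OO_x^{\times}\otimes_{\Z}\Q$, and the
realization map from this group to $H^1(\Q_p(1))$ is the Kummer map.
\end{enumerate}
Here and below, $\Ext^1(\Q_p,U)$ is identified with $H^1(U)$ by sending an
extension to $c(v)$, where $v$ is a lift of $1$.

By (1) and (2), $M_p$ is a mixed Tate representation, and the elements $e_n$
give an identification of $\otimes$-functors
\begin{equation}\label{equation-omega}
D(\gr M_p)=\bigoplus_n\omega_n(M)\otimes_{\Q}Ke_n=\omega(M)\otimes_{\Q}K.
\end{equation}

\subsection{Splittings for unramified motives}

\begin{thm}\label{thm-splitting}
For every $M\in MT(\OO_x)$, the representation $M_p$ has a splitting.
\begin{proof}
We use induction on the rank of $M$, starting from $M=0$. After a Tate
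twist, the highest weight of $M$ is $0$. Put $V=M_p$ and $U=W_{-2}V$. By
induction $U$ has a splitting, and we have to extend it to the trivial
representation $\gr_0V=\omega_0(M)\otimes_{\Q}\Q_p$. Let $\bar v$ belong to
a basis of $\omega_0(M)$, and lift it to $v\in V$. For $s(\bar v)$ we may
take any invariant element of $v+A\otimes U$. By Lemma~\ref{lemma-key}, one
exists if $c(v)\in H^1(U)$ is exponential.

Write $\gr^W_{-2}M\cong\Q(1)^r$. The motive $M/W_{-4}M$ is an extension of
$\gr^W_0M$ by $\Q(1)^r$. Pulling it back along $\bar v:\Q(0)\to\gr^W_0M$ and
pushing out along the projections, we get $r$ extensions of $\Q(0)$ by
$\Q(1)$ in $MT(\OO_x)$. Their realizations are the components of the image
of $c(v)$ in $H^1(\gr_{-2}U)=H^1(\Q_p(1))^r$. They are exponential by
\S\ref{section-motives}(3) and Lemma~\ref{lemma-Kummer}, so $c(v)$ is
exponential by Proposition~\ref{proposition-lifting}.
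\end{proof}
\end{thm}

\subsubsection{}
Through \eqref{equation-omega}, the maps $\eta(M_p)$ now form a
$\otimes$-automorphism of $\omega\otimes_{\Q}K$, that is, a point
$$
\eta^{ur}_x\in G_x(E_x).
$$
This is the point so denoted in \cite[2.2.5]{CU}. Indeed, $M_p$ is
crystalline by Proposition~\ref{proposition-comparison}. The monodromy
factor in \cite[Definition~1.3.10]{CU} is therefore the identity, and their
point acts on $\omega(M)\otimes_{\Q}K$ by the rule of
\S\ref{section-CU-definition}. By the same proposition, it acts by
$\eta(M_p)$.

\subsection{Main theorem}

\subsubsection{}
For $n\geq 1$ and $a\in E_x$, write $\exp(a)=\exp_{\Q_p(n)}(ae_n)$. This is
the normalization used in \cite{CU}. The map $\exp$ is injective by
\eqref{equation-vanishing}, so $\exp^{-1}$ is defined on its image. That
image is $\Ext^1_{crys}(\Q_p(0),\Q_p(n))$ \cite[Example~3.9]{BK}, although
the proof below does not need this. Recall from the introduction the basis
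$v_0,v_n$ of $\omega(M)$ for an extension $M$ of $\Q(0)$ by $\Q(n)$.

\begin{thm}\label{thm-main}
Let $E$ be a number field, $x$ a finite place over $p$, and $n\geq 1$. For
every $M\in\Ext^1_{MT(\OO_x)}(\Q(0),\Q(n))$, the extension $M_p$ is
crystalline, and
$$
M(\eta^{ur}_x)=\exp^{-1}([M_p]).
$$
\begin{proof}
By Theorem~\ref{thm-splitting}, $M_p$ has a splitting $s$, and it is
crystalline by Proposition~\ref{proposition-comparison}. Let $v\in M_p$ lift
$v_0$, so that $[M_p]=c(v)$. Since $s(v_0)$ is an invariant element of
$v+A\otimes\Q_p(n)$, there is an $a\in E_x$ with
$$
s_+(v_0)-s_e(v_0)=-\delta(s(v_0))=ae_n.
$$
Lemma~\ref{lemma-key} gives $\exp(a)=[M_p]$. On the other hand,
$s_e(v_n)=e_n$ because $W_{-2n-2}M=0$. Applying $s_e^{-1}$ to the displayed
equation, we find
$$
\eta^{ur}_x\cdot v_0=v_0+av_n.
$$
Hence $M(\eta^{ur}_x)=a$.
\end{proof}
\end{thm}

\end{document}
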